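\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MaxTF}{\mathrm{MaxTF}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Optimal Approximation of Triangle-Free Subgraphs\\ and Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $F$. In the \emph{$F$-edge-deletion problem} one must destroy all copies of $F$ in an input graph by removing as few edges as possible. For triangles, the complementary task of keeping as many edges as possible is the \emph{maximum triangle-free subgraph problem}. We determine the approximation threshold of the latter problem under the Unique Games Conjecture. It equals $2/3$: even when almost three quarters of the edge weight can be kept, it is NP-hard to beat a random cut.

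We also determine the threshold of $F$-edge-deletion for every non-bipartite, strictly $2$-balanced $F$, under the same conjecture and randomised reductions. It equals the size of a maximum cut of $F$, which is $\lfloor k^2/4\rfloor$ for the clique $K_k$ and $k-1$ for an odd cycle $C_k$. The matching algorithms are classical, and our contribution is the two lower bounds.
\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. Tur\'an's problem asks for the largest $F$-free subgraph of a complete graph. When the host graph is part of the input, Yannakakis showed that the problem is NP-hard already for triangles~\cite{Yan81}. One may then approximate either the weight of the edges removed or the weight of the edges kept. We write $\Del(F)$ for the first problem, and $\MaxTF$ for the second when $F$ is a triangle.

The best known algorithms round a linear program. Krivelevich obtained a $2$-approximation for $\Del(K_3)$~\cite{Kri95}. His method gives the ratio $k-1$ for odd cycles $C_k$, as shown by Kortsarz, Langberg, and Nutov~\cite{KLN10}, and $\lfloor k^2/4\rfloor$ for cliques $K_k$, as shown by Yuster~\cite{Yus12}. Kortsarz et al.\ also combined it with a cut to get a $2/3$-approximation for $\MaxTF$. They proved that the ratio $2$ for $\Del(K_3)$ is optimal under Khot's Unique Games Conjecture (UGC)~\cite{Kho02}. To our knowledge, none of the other ratios has since been improved or shown to be optimal.

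Our starting point is the work of Nakajima and \v{Z}ivn\'y~\cite{NZ24} on a promise problem, in which the triangle-free subgraph found is compared only with the best \emph{bipartite} subgraph. Their algorithm splits the edges according to a semidefinite relaxation. The \emph{long} edges, which the relaxation values most, span no triangle and can all be kept. \emph{Shorter} edges are kept only if they cross a random cut. Mixing this rule with a plain cut gives the ratio $0.8823$, above that of Goemans and Williamson~\cite{GW95}. The linear programming algorithms above can be read in the same way, which suggests a question.

\begin{center}
\emph{Without the promise, can anything beat keeping the long edges and cutting the short ones?}
\end{center}

We show that the answer is no. Our hard instances have a similar split into long and short edges.

\begin{theorem}\label{thm:tf}
$\MaxTF$ is $2/3$-approximable in polynomial time. Assuming the UGC, it is NP-hard to approximate within $2/3+\eps$ for every $\eps>0$. On simple unweighted graphs the same hardness holds under randomised reductions.
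\end{theorem}

The best explicit hardness factor that we know of from earlier work is $25/26$, which follows from~\cite{NZ24}.

Let $\mc(F)$ be the number of edges in a maximum cut of $F$. Our second result covers all \emph{strictly $2$-balanced} non-bipartite graphs (see Section~\ref{sec:prelims}), including all cliques $K_k$ with $k\geq3$ and all odd cycles.

\begin{theorem}\label{thm:del}
Let $F$ be strictly $2$-balanced and non-bipartite. Then $\Del(F)$ is $\mc(F)$-approximable in polynomial time. Assuming the UGC, it is NP-hard under randomised reductions to approximate within $\mc(F)-\eps$ for every $\eps>0$, even on simple unweighted graphs.
\end{theorem}

A proof of the UGC appeared in a recent preprint~\cite{OAI26}. We keep the conjecture as an explicit hypothesis, which can be dropped given that result.

\paragraph{Related work}
Raghavendra's theorem~\cite{Rag08} describes the threshold of every maximum CSP on a finite domain. It does not cover $\MaxTF$, since triangle-free graphs have unbounded chromatic number. Alon, Shapira, and Sudakov~\cite{ASS09} classified edge-deletion problems with respect to additive approximation.

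Guruswami and Lee~\cite{GL17} found the threshold of the \emph{vertex}-deletion problem for every $2$-connected $F$, by randomly sparsifying hard instances of hypergraph vertex cover. Our proof of Theorem~\ref{thm:del} follows that plan. The new difficulty is that an edge must lie in many copies of $F$ without creating unintended ones. We handle it with hypergraph containers~\cite{BMS15,ST15} and a deletion argument of the kind used in random Ramsey theory~\cite{RR95}.

Our proof of Theorem~\ref{thm:tf} starts from the long code over an odd cycle that is used in~\cite{NZ24}. Its analysis rests on Dinur, Mossel, and Regev~\cite{DMR09} and on the decoding of Khot, Kindler, Mossel, and O'Donnell~\cite{KKMO07}. Hardness for almost bipartite graphs of a similar kind goes back to Bansal and Khot~\cite{BK09}.

\paragraph{Paper organisation}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:results} states the individual results and derives the two theorems from them. Section~\ref{sec:alg} recalls the algorithm. Sections~\ref{sec:tf} and~\ref{sec:del} contain the two reductions, and Section~\ref{sec:simple} removes the weights from the first.

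\section{Preliminaries}\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$. All probability spaces are finite.

\paragraph{Graphs.}
Graphs are undirected and loopless. Input graphs carry non-negative rational edge weights unless we call them \emph{simple}. We write $\tf(G)$ for the largest fraction of the total weight of $G$ carried by a triangle-free subgraph. A cut with half of the weight can be found greedily, so $\tf(G)\geq1/2$.

A graph $F$ with $v(F)\geq3$ vertices and $e(F)$ edges is \emph{strictly $2$-balanced} if
\[
\frac{e(J)-1}{v(J)-2}<\frac{e(F)-1}{v(F)-2}
\]
for every proper subgraph $J$ with at least three vertices.

\paragraph{LP.}
The standard relaxation of $\Del(F)$ on a graph $G$ with weights $w$ is
\begin{equation}\label{eq:lp}
\min\sum_{e}w_ey_e\quad\text{subject to}\quad\sum_{e\in F'}y_e\geq1\ \text{ for every copy $F'$ of $F$ in $G$},\qquad y\geq0.
\end{equation}
It has polynomial size for fixed $F$. We think of the edges with $y_e=0$ as long.

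\paragraph{Influences.}
A real function $f$ on a product probability space has an orthogonal (Efron--Stein) decomposition $f=\sum_I f_I$. Here $f_I$ depends only on the coordinates in $I$ and has mean zero in each of them. Put $\Inf_i^{\leq t}(f)=\sum_{I\ni i,\,|I|\leq t}\|f_I\|_2^2$. This quantity is convex in $f$. If $f$ takes values in $[0,1]$, then each $\Inf_i^{\leq t}(f)$ is at most $1$ and their sum is at most $t$.

\section{Results}\label{sec:results}

We begin with the upper bound. It is the argument of~\cite{Kri95,KLN10,Yus12}, stated for an arbitrary graph.

\begin{theorem}\label{thm:alg}
For every fixed graph $F$ with at least one edge, $\Del(F)$ is $\mc(F)$-approximable in polynomial time.
\end{theorem}

The heart of Theorem~\ref{thm:tf} is the following gap.

\begin{theorem}\label{thm:gap}
Assume the UGC. For every small $\eps>0$, it is NP-hard to distinguish $\tf(G)\geq3/4-\eps$ from $\tf(G)\leq1/2+\eps$.
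\end{theorem}

Here is the idea, informally. Our graph has two sides. Long edges run inside the sides and short edges run between them, and each kind carries half of the weight. Keeping the long edges gives $1/2$, and so does a cut. In the YES case one can keep almost all long edges together with almost half of the short ones. In the NO case we want any $h$-fraction of the short edges to \emph{block} an $h$-fraction of the long edges, by giving their ends a common neighbour.

A first attempt places an almost bipartite hard graph on each side and joins the sides completely. This fails, because hardness only forces a tiny fraction of the long edges to be blocked. We therefore give each vertex many labels from the hard graph. A short edge reads one label at each end, while a long edge relates many labels and so has many chances of being blocked.

The remaining two results are proved by randomised reductions.

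\begin{theorem}\label{thm:delhard}
Assume the UGC, and let $F$ be strictly $2$-balanced and non-bipartite. For every $\eps>0$, approximating $\Del(F)$ on simple graphs within $\mc(F)-\eps$ is NP-hard under randomised reductions.
\end{theorem}

\begin{lemma}\label{lem:simple}
For every $\eps>0$, a randomised polynomial-time algorithm turns a weighted graph $G$ into a simple graph $G'$ such that $|\tf(G')-\tf(G)|\leq\eps$ with probability at least $0.9$.
\end{lemma}

These statements yield the two theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:tf} and~\ref{thm:del}]
Let $c=\tf(G)$. As $\mc(K_3)=2$, Theorem~\ref{thm:alg} finds a triangle-free subgraph with at least a fraction $1-2(1-c)=2c-1$ of the weight. A greedy cut has at least half of the weight, and $\max\{1/2,2c-1\}\geq2c/3$ for every $c$. Theorem~\ref{thm:gap} rules out any ratio above $\frac{1/2}{3/4}=2/3$, and Lemma~\ref{lem:simple} transfers the gap to simple graphs. Theorem~\ref{thm:del} is the combination of Theorems~\ref{thm:alg} and~\ref{thm:delhard}.
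\end{proof}

In fact the guarantee $\max\{1/2,2c-1\}$ is optimal for every value of the optimum.

\begin{corollary}
Assume the UGC. For every $c\in(1/2,1)$ and every small $\eps>0$, it is NP-hard to distinguish $\tf(G)\geq c-\eps$ from $\tf(G)\leq\max\{1/2,2c-1\}+\eps$.
\end{corollary}

\begin{proof}
For $c\leq3/4$ this is implied by Theorem~\ref{thm:gap}. For $c>3/4$, add a disjoint edge that carries a fraction $4c-3$ of the total weight, up to rounding.
\end{proof}

We do not determine the threshold of $\Del(F)$ for bipartite $F$, or that of the maximum $F$-free subgraph problem for any $F$ other than the triangle.

\section{\texorpdfstring{Approximation of $\Del(F)$}{Approximation of Del(F)}}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $r=\mc(F)$, so $e(F)\leq2r$. Let $y$ be an optimal solution of~\eqref{eq:lp}, of value $\mathrm{LP}$. We find a solution of weight at most $r\cdot\mathrm{LP}$ by induction on the number of edges.

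If some edge has $y_e\geq1/r$, delete it and recurse. This costs $w_e\leq rw_ey_e$, and the optimum of~\eqref{eq:lp} falls by at least $w_ey_e$.

Otherwise, call an edge short if $y_e>0$. Let $z$ be an optimal dual solution, so $\sum_{F'}z_{F'}=\mathrm{LP}$. By complementary slackness, every short edge has $w_e=\sum_{F'\ni e}z_{F'}$. The short edges thus weigh at most $e(F)\cdot\mathrm{LP}\leq2r\cdot\mathrm{LP}$. Keep all long edges and a cut that contains at least half of the weight of the short ones. This deletes weight at most $r\cdot\mathrm{LP}$. Since $y_e<1/r$ for all $e$, each copy of $F$ has more than $r=\mc(F)$ short edges. They cannot all cross the cut, so the copy is destroyed.
\end{proof}

\section{\texorpdfstring{Hardness of $\MaxTF$}{Hardness of MaxTF}}\label{sec:tf}

This section proves Theorem~\ref{thm:gap}. We first extract what we need from the long code, and then give the reduction.

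A \emph{unique game} consists of a bipartite graph with parts $U$ and $W$, a distribution on its edges, and a permutation $\pi_{uw}$ of $[R]$ for each edge $uw$. A labelling $\ell\colon U\cup W\to[R]$ satisfies $uw$ if $\pi_{uw}(\ell(w))=\ell(u)$. The \emph{value} is the maximum, over labellings, of the probability that a random edge is satisfied. Random vertices and random neighbours are always drawn according to the edge distribution.

\begin{conjecture}[UGC~\cite{Kho02}]
For every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish unique games of value at least $1-\zeta$ from those of value at most $\zeta$.
\end{conjecture}

Fix an odd $n\geq3$, and let $P$ be the operator of the simple random walk on the cycle $\Z_n$. It is symmetric, and its non-trivial eigenvalues have absolute value at most $\cos(\pi/n)<1$. We use the following special case of~\cite[Theorem~3.1]{DMR09}.

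\begin{theorem}[\cite{DMR09}]\label{thm:dmr}
For every $\delta>0$ there are $\eta,\kappa\in(0,1)$ and $t\in\mathbb{N}$, depending only on $n$ and $\delta$, with the following property. If $f,g\colon\Z_n^R\to[0,1]$ have means at least $\delta$ and $\Inf_i^{\leq t}(f)<\kappa$ for all $i$, then $\langle f,P^{\otimes R}g\rangle\geq\eta$.
\end{theorem}

Given a unique game, let $V=W\times\Z_n^R$. For $u\in U$, let $\nu_u$ be the law of $(w,z\circ\pi_{uw})$, where $w$ is a random neighbour of $u$ and $z\in\Z_n^R$ is uniform. Let $\mu=\E_u\nu_u$. We define two symmetric distributions on $V\times V$, both with marginals $\mu$.
\begin{itemize}
\item For $\cD$, draw $u$, two independent random neighbours $w,w'$ of $u$, a uniform $z\in\Z_n^R$ and a uniform $\xi\in\{\pm1\}^R$. Output $(w,z\circ\pi_{uw})$ and $(w',(z+\xi)\circ\pi_{uw'})$.
\item For $\cD^\circ$, draw $u$ and output two independent samples from $\nu_u$.
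\end{itemize}

\begin{lemma}\label{lem:source}
For every $\delta>0$ there are $C\geq1$ and $\zeta_0>0$, depending only on $n$ and $\delta$, such that the following hold for all $\zeta\leq\zeta_0$.
\begin{enumerate}
\item If the game has value at least $1-\zeta$, then there are disjoint sets $V_0,V_1\subseteq V$, each of measure $(1-1/n)/2$, such that a pair from $\cD$ lies in $V_0^2\cup V_1^2$ with probability at most $2\zeta$.
\item If the game has value at most $\zeta$, then all $f,g\colon V\to[0,1]$ satisfy
\begin{equation}\label{eq:no}
\E_{\cD^\circ}[f(x)g(x')]\leq\delta+C\,\E_{\cD}[f(x)g(x')].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, take an optimal labelling $\ell$ and put $\chi(w,z)=z_{\ell(w)}\in\{0,\dots,n-1\}$. Let $V_1$ be the set where $\chi$ is odd, and $V_0$ the set where it is even and non-zero. With probability at least $1-2\zeta$, both $uw$ and $uw'$ are satisfied. In that case the two values of $\chi$ are adjacent on the cycle, so the pair is not in $V_0^2\cup V_1^2$.

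For the second part, take $\eta,\kappa,t$ from Theorem~\ref{thm:dmr} applied with $\delta/2$. Set $C=1/\eta$ and $\zeta_0=\delta\kappa^2/(8t)$. Define $f_u(z)=\E_w f(w,z\circ\pi_{uw})$, where $w$ is a random neighbour of $u$, and define $g_u$ likewise. The two expectations in~\eqref{eq:no} are $\E_u[\E f_u\cdot\E g_u]$ and $\E_u\langle f_u,P^{\otimes R}g_u\rangle$.

Call $u$ \emph{influential} if $\Inf_i^{\leq t}(f_u)\geq\kappa$ for some $i$, and label it by such an $i$. By convexity, a random neighbour $w$ of such a $u$ has $\Inf^{\leq t}_{\pi_{uw}^{-1}(i)}(f(w,\cdot))\geq\kappa/2$ with probability at least $\kappa/2$. Each $w$ has at most $2t/\kappa$ coordinates of influence at least $\kappa/2$. Label it by a random one, if there is any. The expected value of this labelling is at least $\Pr[u\text{ influential}]\cdot\kappa^2/(4t)$, whence $\Pr[u\text{ influential}]\leq\delta/2$.

If $u$ is not influential, then either one of the two means is below $\delta/2$ or Theorem~\ref{thm:dmr} applies. In both cases $\E f_u\cdot\E g_u\leq\delta/2+C\langle f_u,P^{\otimes R}g_u\rangle$. Averaging over $u$ gives~\eqref{eq:no}.
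\end{proof}

We also need a standard fact from information theory, familiar from parallel repetition~\cite{Raz98}.

\begin{lemma}\label{lem:info}
Let $\theta$ be a function of independent random variables $e_1,\dots,e_N$ that takes at most $2^k$ values. On average over $p\in[N]$ and over $e_p$, the law of $\theta$ given $e_p$ is within total variation distance $\sqrt{k/(2N)}$ of the law of $\theta$.
\end{lemma}

\begin{proof}
By independence, the mutual informations satisfy $\sum_pI(\theta;e_p)\leq H(\theta)\leq k\ln2$. Now apply the inequalities of Pinsker and Jensen.
\end{proof}

\paragraph{Parameters.}
Fix a small $\eps>0$ and choose the following constants in order.
\begin{itemize}
\item Let $m=\lceil1/\eps\rceil$ and $\delta=\eps/m$, and let $n\geq1/\eps$ be odd. Take $C$ and $\zeta_0$ from Lemma~\ref{lem:source}.
\item Let $T=\lceil Cm/\eps\rceil$.
\item Let $K\geq2^mT/\eps$ be so large that $\beta:=\sqrt{Tm/K}\leq\eps/(Cm)$. Let $L=\lceil K/\eps\rceil$.
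\item Let $Y$ be a regular triangle-free graph whose random walk has all non-trivial eigenvalues at most $\eps2^{-m}$ in absolute value. Such graphs exist~\cite{Alo94}.
\item Let $\zeta=\min\{\zeta_0,\eps/T\}$.
\end{itemize}

\paragraph{Reduction.}
An \emph{entry} is a pair $(s,x)$ of a \emph{key} $s\in[L]$ and a \emph{label} $x\in V$. A \emph{body} is a tuple
\[
b=\bigl(y,(s_1,x_1),\dots,(s_K,x_K)\bigr),
\]
consisting of a vertex $y$ of $Y$ and one entry for each \emph{position} $p\in[K]$. In a random body all components are independent, $y$ and the keys are uniform, and the labels have law $\mu$.

An \emph{address} is an element of $[K]\times[L]$. The body $b$ \emph{opens} the $K$ addresses $(p,s_p)$, and at the address $j=(p,s_p)$ it shows the label $b[j]=x_p$. Let $\cB_j$ be the law of a random body conditioned to open $j$. Let $\cB_{j,u}$ be the same law, except that $b[j]$ is drawn from $\nu_u$. Thus $\cB_j=\E_u\cB_{j,u}$.

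We define a distribution $\cH$ on pairs $(b,b')$ of bodies. Let $(y,y')$ be a random oriented edge of $Y$. Choose a uniformly random sequence $p_1,\dots,p_T$ of distinct \emph{shared} positions. Independently at each of them, give $b$ and $b'$ the same uniform key and a pair of labels from $\cD$. Draw all other entries of $b$ and $b'$ independently.

The vertices of $G$ are the triples (side, address, body), where the side is $1$ or $2$. The weight of an edge is the probability of drawing it in the following experiment, whose two cases are equally likely.
\begin{description}
\item[Short edges.] Draw uniform addresses $i,j$ and bodies $a\sim\cB_i$, $b\sim\cB_j$, all independently. Join $(1,j,a)$ to $(2,i,b)$.
\item[Long edges.] Draw a uniform side $\sigma$, a uniform address $i$, and $(b,b')\sim\cH$. Join $(\sigma,i,b)$ to $(\sigma,i,b')$.
\end{description}
There are no loops because $y\neq y'$. As $K$ is a constant, $G$ can be built in polynomial time.

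\paragraph{Completeness.}
Suppose the game has value at least $1-\zeta$, and take $V_0,V_1$ from Lemma~\ref{lem:source}. Keep a short edge if one of $a[i],b[j]$ is in $V_0$ and the other is in $V_1$. This has probability $(1-1/n)^2/2\geq1/2-\eps$.

Keep a long edge unless some address $j$ opened by both bodies has $(b[j],b'[j])\in V_0^2\cup V_1^2$. A shared position causes this with probability at most $2\zeta$. At any other position the keys agree with probability $1/L$. So a long edge is kept with probability at least $1-2T\zeta-K/L\geq1-3\eps$.

No triangle lies within one side, since $Y$ is triangle-free. By symmetry, it remains to consider a triangle on $(1,j,a)$, $(2,i,b)$ and $(2,i,b')$; the last two addresses agree because these vertices are joined by a long edge. If both short edges are kept, then $b$ and $b'$ open $j$, and $b[j]$ and $b'[j]$ both lie in whichever of $V_0,V_1$ does not contain $a[i]$. The long edge is then not kept. Hence $\tf(G)\geq3/4-2\eps$.

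\paragraph{Soundness.}
Suppose the game has value at most $\zeta$, and let $S$ be a triangle-free set of edges. Let $M_{ij}(a,b)\in\{0,1\}$ indicate that the short edge between $(1,j,a)$ and $(2,i,b)$ is in $S$. Let $h_{ij}$ be its mean over $a\sim\cB_i$ and $b\sim\cB_j$. Define
\[
\psi^{(2)}_{ij}=\Pr\bigl[M_{ij}(a_l,b)=M_{ij}(a_l,b')=1\text{ for some }l\in[m]\bigr],
\]
where $u$ is random and, given $u$, the bodies $b,b'\sim\cB_{j,u}$ and $a_1,\dots,a_m\sim\cB_i$ are independent. Define $\psi^{(1)}_{ij}$ in the same way with the two sides exchanged.

The next lemma shows that many of these nearly independent pairs have a common neighbour. The one after it transfers this to the long edges.

\begin{lemma}\label{lem:turan}
For all addresses $i,j$ we have $\psi^{(1)}_{ij}+\psi^{(2)}_{ij}\geq2h_{ij}-2/m$.
\end{lemma}

\begin{proof}
We drop the subscripts of $M$, $h$ and $\psi$. Draw $u,v\in U$ independently, and then $a\sim\cB_{i,v}$ and $b\sim\cB_{j,u}$. Let $d(a)$ and $d_u(a)$ be the means of $M(a,\cdot)$ under $\cB_j$ and $\cB_{j,u}$. Let $d(b)$ and $d_v(b)$ be the means of $M(\cdot,b)$ under $\cB_i$ and $\cB_{i,v}$.

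Condition on $u$ and $b$ in the definition of $\psi^{(2)}$. Some $a_l$ has $M(a_l,b)=1$ with probability
\[
1-(1-d(b))^m\geq\frac{d(b)}{d(b)+1/m}.
\]
The first such $a_l$ has law $\cB_i$ conditioned on $M(\cdot,b)=1$, and it is joined to $b'$ with probability $d_u(a_l)$. This gives the first inequality below, and the second is symmetric:
\[
\psi^{(2)}\geq\E\left[M(a,b)\frac{d_u(a)}{d(b)+1/m}\right],\qquad
\psi^{(1)}\geq\E\left[M(a,b)\frac{d_v(b)}{d(a)+1/m}\right].
\]
Read terms with $M(a,b)=0$ as zero. Averaging first over $b$, respectively over $a$, we also have
\[
h+\frac1m\geq\E\left[M(a,b)\frac{d(a)+1/m}{d_u(a)}\right],\qquad
h+\frac1m\geq\E\left[M(a,b)\frac{d(b)+1/m}{d_v(b)}\right].
\]
When $M(a,b)=1$, the four fractions are positive and have product $1$, so their sum is at least $4$. Adding the four inequalities gives $\psi^{(1)}+\psi^{(2)}+2h+2/m\geq4h$.
\end{proof}

\begin{lemma}\label{lem:block}
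For every address $i$, a random long edge at address $i$ on side $2$ lies in $S$ with probability at most $1-\E_j\psi^{(2)}_{ij}+9\eps$. The same holds with the sides exchanged.
\end{lemma}

\begin{proof}
For every address $j$, draw independent bodies $a_{j,1},\dots,a_{j,m}\sim\cB_i$. We regard them as fixed until the end of the proof. The \emph{type} of a body $b$ at position $p$ is
\[
\tau_p(b)=\{l\in[m]:M_{ij}(a_{j,l},b)=1\},\qquad\text{where }j=(p,s_p).
\]
A pair $(b,b')$ is \emph{blocked} at a shared position $p$ if $\tau_p(b)\cap\tau_p(b')\neq\emptyset$. The two vertices then have a common neighbour in $S$, so their long edge is not in $S$.

\medskip\noindent\emph{Step 1: choosing a position.}
Let $q_t$ be the probability under $\cH$ that the pair is blocked at none of $p_1,\dots,p_t$. Since $1=q_0\geq\dots\geq q_T\geq0$, some $t<T$ has $q_t-q_{t+1}\leq1/T$. Fix this $t$ and write $p=p_{t+1}$. Let $A$ indicate that the pair is blocked at none of $p_1,\dots,p_t$, and let $Z$ indicate that it is blocked at $p$. The probability in the lemma is at most $\E[A]$, and
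\begin{equation}\label{eq:az}
\E[AZ]\leq1/T.
\end{equation}
Let $\cH^\circ$ be defined like $\cH$, except that the labels at position $p$ are drawn from $\cD^\circ$. We write $\E^\circ$ for expectations under $\cH^\circ$.

\medskip\noindent\emph{Step 2: passing from $\cD$ to $\cD^\circ$.}
We claim that
\begin{equation}\label{eq:step2}
\E[A]\leq1-\E^\circ[Z]+8\eps.
\end{equation}
Let $\omega$ record $y$ and $y'$, the list of shared positions other than $p$, and the entries of both bodies at those positions. Given $\omega$, the position $p$ is uniform among the $K-T+1\geq K/2$ remaining positions. The entries of $b$ at these positions are independent of each other and of $p$, and the same holds for $b'$.

Put $\theta=(\tau_{p_1}(b),\dots,\tau_{p_t}(b))$ and define $\theta'$ from $b'$ likewise. Then $A$ is a function of $(\theta,\theta')$. Given $\omega$, the variable $\theta$ is a function of the remaining entries of $b$ with at most $2^{Tm}$ values. Both $\cH$ and $\cH^\circ$ can be sampled as follows.
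\begin{enumerate}
\item Draw $\omega$ and $p$. Draw the entries $e=(s,x)$ and $e'=(s,x')$ at $p$, with $s$ uniform and $(x,x')$ from $\cD$ or $\cD^\circ$, respectively.
\item Independently, draw $\theta$ given $(\omega,p,e)$ and $\theta'$ given $(\omega,p,e')$.
\item Independently, draw $b$ given $(\omega,p,e,\theta)$ and $b'$ given $(\omega,p,e',\theta')$.
\end{enumerate}
Modify the second stage by drawing each of $\theta,\theta'$ from its law given $\omega$ alone. If the third stage then conditions on a null event, complete the body by an arbitrary fixed rule. We continue to compute $A$ from $(\theta,\theta')$. By Lemma~\ref{lem:info}, applied once to $\theta$ and once to $\theta'$, each of the two processes changes by at most $2\beta$ in total variation. Write $\widetilde\E$ and $\widetilde\E^\circ$ for expectations in the modified processes.

The tuple $\Xi=(\omega,p,s,\theta,\theta')$ has the same law in both modified processes, and it is independent of $(x,x')$. In particular $\widetilde\E[A]=\widetilde\E^\circ[A]$. Fix $\Xi$ and put
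\[
f_l(x)=\Pr[l\in\tau_p(b)\mid\Xi,x],\qquad g_l(x')=\Pr[l\in\tau_p(b')\mid\Xi,x'].
\]
These functions are the same in both processes. By a union bound and~\eqref{eq:no},
\[
\widetilde\E^\circ[Z\mid\Xi]\leq\sum_{l=1}^m\E_{\cD^\circ}[f_l(x)g_l(x')]
\leq m\delta+C\sum_{l=1}^m\E_{\cD}[f_l(x)g_l(x')]
\leq m\delta+Cm\,\widetilde\E[Z\mid\Xi].
\]
Multiply by $A$, which is determined by $\Xi$, and average. With~\eqref{eq:az} this gives
\[
\widetilde\E^\circ[AZ]\leq m\delta+Cm(1/T+2\beta)\leq4\eps.
\]
Since $A\leq AZ+1-Z$, we obtain
\[
\E[A]\leq\widetilde\E^\circ[A]+2\beta\leq4\eps+1-\widetilde\E^\circ[Z]+2\beta\leq1-\E^\circ[Z]+4\eps+4\beta,
\]
which implies~\eqref{eq:step2}.

\medskip\noindent\emph{Step 3: removing the other correlations.}
Under $\cH^\circ$, condition on the address $j=(p,s)$, which is uniform, and on the vertex $u$ used to sample from $\cD^\circ$. The labels at $p$ are now independent samples from $\nu_u$. Let $c$ and $c'$ be the bodies $b$ and $b'$ with position $p$ omitted. For all real functions $f,g$ we claim that
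\begin{equation}\label{eq:mix}
\bigl|\E^\circ[f(c)g(c')]-\E f\cdot\E g\bigr|\leq\eps2^{-m}\|f\|_2\|g\|_2.
\end{equation}
Decompose $f$ and $g$, treating $y$ and each entry as one coordinate. Once the shared positions are fixed, the coordinates are coupled independently, so only the terms $f_I(c)g_I(c')$ contribute. If $I$ contains a position, then the term has mean zero unless that position is shared, which has probability at most $T/K\leq\eps2^{-m}$. If $I$ consists of the coordinate $y$ alone, we use the eigenvalue bound of $Y$. Each non-empty $I$ thus contributes at most $\eps2^{-m}\|f_I\|_2\|g_I\|_2$ in absolute value, and Cauchy--Schwarz gives~\eqref{eq:mix}.

For $\tau\subseteq[m]$, let $f_\tau(c)$ be the probability, over the label at $p$, that $\tau_p(b)=\tau$. The conditional mean of $Z$ is $\sum_{\tau\cap\tau'\neq\emptyset}\E^\circ[f_\tau(c)f_{\tau'}(c')]$. We have $\sum_\tau f_\tau=1$, and so
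\[
\Bigl(\sum_\tau\|f_\tau\|_2\Bigr)^2\leq2^m\sum_\tau\|f_\tau\|_2^2\leq2^m.
\]
By~\eqref{eq:mix}, the conditional mean of $Z$ is therefore within $\eps$ of the probability that two \emph{independent} bodies from $\cB_{j,u}$ have intersecting types at $p$. This last probability does not depend on $t$. Its average over $j$, $u$ and the bodies $a_{j,l}$ is $\E_j\psi^{(2)}_{ij}$. Together with~\eqref{eq:step2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
A random short edge lies in $S$ with probability $h=\E_{i,j}h_{ij}$. By Lemmas~\ref{lem:block} and~\ref{lem:turan}, a random long edge lies in $S$ with probability at most
\[
1-\tfrac12\E_{i,j}\bigl[\psi^{(1)}_{ij}+\psi^{(2)}_{ij}\bigr]+9\eps\leq1-h+10\eps.
\]
So $\tf(G)\leq1/2+5\eps$ if the game has value at most $\zeta$. We have seen that $\tf(G)\geq3/4-2\eps$ if it has value at least $1-\zeta$. Rescaling $\eps$ finishes the proof.
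\end{proof}

\section{\texorpdfstring{Hardness of $\Del(F)$}{Hardness of Del(F)}}\label{sec:del}

This section proves Theorem~\ref{thm:delhard}. The edges of a maximum cut of $F$ will be short and will carry labels. The other edges will be long, and will be present only where the labels form a hyperedge of a hard instance of hypergraph vertex cover. We use two known results.

\begin{theorem}[Khot and Regev~\cite{KR08}]\label{thm:kr}
Assume the UGC, and fix $r\geq2$ and a small $\eps>0$. Given a probability measure $\mu$ on a finite set $V$ and a set of tuples $\cE\subseteq V^r$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[YES:] Some set of measure at most $1/r+\eps$ meets every tuple of $\cE$.
\item[NO:] Every set of measure at least $\eps$ contains all members of some tuple of $\cE$.
\end{description}
\end{theorem}

\begin{theorem}[{Saxton and Thomason~\cite[Corollary~3.6]{ST15}}]\label{thm:st}
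For every $r\geq2$ there is a constant $c\geq2$ with the following property. Let $\cG$ be an $r$-uniform hypergraph on a set $\Omega$, with average degree $d>0$. Let $\Delta_j$ be the largest number of hyperedges containing a given $j$-set. Suppose that $0<\xi,\tau\leq1/c$ and $\Delta_j\leq\xi d\tau^{j-1}/c$ for $2\leq j\leq r$. Then there is a family $\cC$ of subsets of $\Omega$, called containers, such that
\begin{enumerate}
\item every set spanning at most $\xi\tau^re(\cG)/c$ hyperedges lies in a container;
\item every container spans at most $\xi e(\cG)$ hyperedges;
\item $\log|\cC|\leq c|\Omega|\tau\log(1/\xi)\log(1/\tau)$.
\end{enumerate}
\end{theorem}

\paragraph{Parameters.}
Write $v=v(F)$, $e=e(F)$ and $r=\mc(F)$. Fix a maximum cut $(A,B)$ of $F$, and let $F_0$ be the spanning subgraph formed by its edges $f_1,\dots,f_r$. Since $F$ is not bipartite, $F_0\neq F$. Strict balancedness implies that $F$ has no isolated vertices. Neither does $F_0$, because the cut is maximum.

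For a real number $\alpha$ and a subgraph $J$ of $F$, put
\[
\varphi(J)=v(J)-2-\alpha\,(e(J)-1).
\]
Let $\alpha_0=(v-2)/(e-1)$, which lies in $(0,1)$. At $\alpha=\alpha_0$ we have $\varphi(F)=0$, while $\varphi(J)>0$ for every proper subgraph $J$ with $v(J)\geq3$. We can therefore fix $\alpha\in(\alpha_0,1)$ so that $\gamma:=-\varphi(F)$ satisfies $0<\gamma\leq\alpha$ and
\begin{equation}\label{eq:phi}
\varphi(J)\geq(e+1)\gamma\qquad\text{for every proper subgraph $J$ of $F$ with $v(J)\geq3$}.
\end{equation}
Let $\sigma=\gamma/(2e)$.

Take an instance $(V,\mu,\cE)$ of Theorem~\ref{thm:kr} and let $N=|V|$. Let $n$ be a sufficiently large fixed power of $N$, and set
\[
p=n^{-\alpha},\qquad q=n^{\sigma-\varphi(F_0)}=n^{\sigma+2-v}p^{1-r}.
\]
By~\eqref{eq:phi}, $q<1$. Asymptotic notation refers to $N\to\infty$, with constants depending on $F$ and $\eps$. We ignore the rounding of probabilities to rationals.

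\paragraph{Reduction.}
The vertex set consists of two sides $X_1,X_2$, each of size $n$. Independently, each pair in $X_1\times X_2$ becomes a \emph{short} edge with probability $p$ and receives a label from $\mu$.

An \emph{embedding} is an injection $P$ of the vertices of $F$ that maps $A$ into $X_1$ and $B$ into $X_2$. It is \emph{eligible} if $P(f_1),\dots,P(f_r)$ are short edges whose labels, in this order, form a tuple of $\cE$. \emph{Plant} each eligible embedding independently with probability $q$. A planted embedding \emph{supplies} the images of the edges of $F$ outside $F_0$, which we call \emph{long} edges. Long edges lie inside the sides.

Consider the graph of all short and all supplied edges. Call a copy of $F$ in it \emph{stray} if it is not the image of a planted embedding. Discard every planted embedding that shares a long edge with another one, or that supplies an edge of a stray copy. The output $G$ is the simple graph formed by the short edges and the long edges of the surviving embeddings.

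\begin{lemma}\label{lem:discard}
The expected number of discarded embeddings is $O(pn^{2-\gamma/2})$.
\end{lemma}

\begin{proof}
The expected number of planted embeddings is at most $n^vp^rq=pn^{2+\sigma}$. Suppose a second one shares a long edge with the first, and let $J\subseteq F_0$ consist of their common vertices and common short edges. The second embedding multiplies the expected count by
\[
O\bigl(n^{v-v(J)}p^{r-e(J)}q\bigr)=O\bigl(n^{\sigma-\varphi(J)}\bigr).
\]
Either $v(J)\geq3$, or $J$ consists of two non-adjacent vertices and $\varphi(J)=\alpha$. In both cases $\varphi(J)\geq\gamma$. The expected number of such pairs is thus $O(pn^{2+2\sigma-\gamma})=O(pn^{2-\gamma/2})$.

Next consider a stray copy $F'$, and assign each of its long edges to a planted embedding that supplies it. Let $P_1,\dots,P_s$ be the distinct embeddings used, so $s\leq e$. We identify them with their images. Each embedding discarded for the second reason occurs in such a configuration. The configurations have $O(1)$ isomorphism types, so it suffices to bound the expected number of one type.

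Let $J_i$ be the subgraph of $P_i$ made of the vertices and short edges of $P_i$ that lie in $F'\cup P_1\cup\dots\cup P_{i-1}$, together with the long edges assigned to $P_i$. Choose the vertices of $F'$ first, and then the new vertices of $P_1,\dots,P_s$ in turn. Each short edge costs a factor $p$ and each planting a factor $q$. The expected number of configurations is therefore
\begin{equation}\label{eq:count}
O\Bigl(n^vp^e\prod_{i=1}^sn^{v-v(J_i)}p^{r-e(J_i)}q\Bigr)=O\Bigl(pn^{2-\gamma}\prod_{i=1}^sn^{\sigma-\varphi(J_i)}\Bigr).
\end{equation}
Here each long edge of $F'$ is counted once in $p^e$ and once in some $e(J_i)$, and the two contributions cancel. The bound is valid for every ordering of the $P_i$.

Each $J_i$ contains a long edge. So it is a single edge, with $\varphi(J_i)=0$, or all of $P_i$, with $\varphi(J_i)=-\gamma$, or else \emph{intermediate}, with $\varphi(J_i)\geq(e+1)\gamma$. If all $J_i$ are single edges, or if some $J_i$ is intermediate, then $\sum_i\varphi(J_i)\geq0$. In that case~\eqref{eq:count} is $O(pn^{2-\gamma+e\sigma})=O(pn^{2-\gamma/2})$.

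It remains to find an ordering of one of these two kinds. Suppose every ordering has a first index $i$ at which $J_i$ is not a single edge, and choose an ordering that minimises $i$. We show that $J_i$ is intermediate. Suppose instead that $J_i=P_i$. If $i=1$, then $F'=P_1$, which is not stray.

If $i>1$, let $Q=F'\cup P_1\cup\dots\cup P_{i-2}$ and consider swapping $P_{i-1}$ with $P_i$. By minimality, $P_i$ meets $Q$ in just two vertices, the ends of a long edge assigned to $P_i$. Hence no short edge of $P_i$ is in $Q$, and all $r$ of them must lie in $P_{i-1}$. As $F_0$ has no isolated vertices, $P_{i-1}$ and $P_i$ have the same vertex set. They thus meet $Q$ in the same two vertices. But $J_{i-1}$ is a single edge, so this pair is also assigned to $P_{i-1}$, a contradiction.
\end{proof}

\paragraph{Completeness.}
In the YES case, delete all short edges whose label lies in the set of measure at most $1/r+\eps$ that meets every tuple. With probability $1-o(1)$ these number at most $(1/r+2\eps)pn^2$.

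The short edges form a bipartite graph, so every copy of $F$ in $G$ has a long edge. That edge is supplied by a surviving embedding, so the copy is not stray. The labels of its short edges therefore form a tuple of $\cE$, and the copy has been destroyed.

\paragraph{Soundness.}
Assume the NO case, so in particular $\cE\neq\emptyset$. Let $\Omega=X_1\times X_2\times V$, equipped with the product of the uniform measure and $\mu$. We view the labelled short edges as elements of $\Omega$. Let $\cG$ be the $r$-uniform hypergraph on $\Omega$ with a hyperedge
\[
\{(P(f_1),x_1),\dots,(P(f_r),x_r)\}
\]
for each embedding $P$ and each $(x_1,\dots,x_r)\in\cE$. Each hyperedge arises from $O(1)$ embeddings. Hence $\Omega(n^v)\leq e(\cG)\leq n^vN^r$, and the average degree is $d=\Omega(n^{v-2}/N)$.

Put $\tau=pn^{-\sigma/(2r)}$ and $\xi=n^{-\sigma/4}$. Any $j\geq2$ elements of a hyperedge form a copy of some $J\subseteq F_0$ with $j$ edges and at least three vertices. They lie in $O(n^{v-v(J)}N^r)$ hyperedges. By~\eqref{eq:phi},
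\[
\frac{\Delta_j}{d\tau^{j-1}}=O\bigl(N^{r+1}n^{\sigma/2-(e+1)\gamma}\bigr)=o(\xi).
\]
So Theorem~\ref{thm:st} applies. It gives a family $\cC$ with $\log|\cC|=O(n^2N\tau\log^2n)=o(pn^2)$.

Every container has measure less than $2\eps$. Suppose not. Then for at least an $\eps$-fraction of the pairs in $X_1\times X_2$, the labels present in the container have measure at least $\eps$, and so include a tuple of $\cE$. Some single tuple is then present at a set of pairs of density at least $\rho=\eps N^{-r}$. By two applications of Jensen's inequality, at least $\rho^{|A||B|}n^v-O(n^{v-1})$ embeddings map all of $A\times B$ into this set. The container thus spans $\Omega(\rho^{|A||B|}n^v)$ hyperedges. As $n$ is a large power of $N$, this exceeds $n^{v-\sigma/4}N^r\geq\xi e(\cG)$, a contradiction.

By the Chernoff bound and a union bound over $\cC$, the following holds with probability $1-o(1)$. There are between $(1-\eps)pn^2$ and $2pn^2$ short edges, and every container holds at most $3\eps pn^2$ of them. Fix such an outcome. A set $S$ of more than $3\eps pn^2$ short edges lies in no container. It therefore spans
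\[
\Omega(\xi\tau^re(\cG))=\Omega(n^{v-3\sigma/4}p^r)
\]
hyperedges, and these come from distinct eligible embeddings. The expected number of them that are planted is $\Omega(pn^{2+\sigma/4})$. Fewer than $2pn^2$ are planted with probability $\exp(-\Omega(pn^{2+\sigma/4}))$, and there are at most $2^{2pn^2}$ sets $S$.

Combine this with Lemma~\ref{lem:discard} and Markov's inequality. With probability $1-o(1)$, every such $S$ contains the short edges of at least $pn^2$ surviving embeddings. Their sets of long edges are pairwise disjoint.

Now delete fewer than $(1-4\eps)pn^2$ edges of $G$. More than $3\eps pn^2$ short edges remain. They support at least $pn^2$ surviving embeddings, and one of these has lost no long edge. So a copy of $F$ remains.

\begin{proof}[Proof of Theorem~\ref{thm:delhard}]
With probability $1-o(1)$, the optimum of $\Del(F)$ on $G$ is at most $(1/r+2\eps)pn^2$ in the YES case and at least $(1-4\eps)pn^2$ in the NO case. The ratio of these bounds tends to $r=\mc(F)$ as $\eps\to0$.
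\end{proof}

\section{\texorpdfstring{Hardness of $\MaxTF$ on simple graphs}{Hardness of MaxTF on simple graphs}}\label{sec:simple}

We finish by removing the weights. The argument follows the container proof of Mantel's theorem for random graphs~\cite{BMS15,ST15}.

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
Normalise the weights $w_e$ to sum to $1$. Let $G$ have $n$ vertices, where $n$ is large after adding isolated vertices. Replace each vertex by $N=n^{18}$ copies. For each edge $e$ of $G$, include each of the $N^2$ pairs above $e$ in $G'$ independently with probability $w_e$.

For a set $H$ of pairs, write the expected size of $H\cap E(G')$ as $\bar w(H)N^2$. By the Chernoff bound, for fixed $\eps'>0$ the actual size is within $\eps'N^2$ of this with probability $1-\exp(-\Omega(N^2))$. Apply this to the set of all pairs, and to the pairs above an optimal triangle-free subgraph of $G$. With probability $1-o(1)$ we get $|E(G')|=(1\pm\eps')N^2$ and $\tf(G')\geq\tf(G)-O(\eps')$.

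For the converse, let $k=nN$. Apply Theorem~\ref{thm:st} to the hypergraph whose vertices are the edges of $K_k$ and whose hyperedges are its triangles. Here $d=k-2$ and $\Delta_2=\Delta_3=1$, so we may take $\tau=k^{-1/3}$ and $\xi=2ck^{-1/3}$. Every triangle-free graph lies in a container, each container has $O(k^{8/3})$ triangles, and
\[
\log|\cC|=O(k^{5/3}\log^2k)=o(N^2).
\]

Fix a container $H$ and choose one random copy of each vertex of $G$. The edges of $G$ whose chosen pair lies in $H$ form a subgraph of expected weight $\bar w(H)$. This subgraph has a triangle with probability $O(k^{8/3}/N^3)=o(1)$. Hence $\bar w(H)\leq\tf(G)+o(1)$. A union bound over $\cC$ now gives $\tf(G')\leq\tf(G)+O(\eps')$ with probability $1-o(1)$. Taking $\eps'$ small enough proves the lemma.
\end{proof}

\end{document}
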